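# Maximal dissipative solutions of the Navier–Stokes equations: a short existence proof and a counterexample to continuous dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasarzik's theorem asserts that maximal dissipative solutions of the Navier–Stokes equations exist, are unique, and depend continuously on the data in every dimension $d\ge2$. We give a short proof of existence and uniqueness in full generality. It uses no approximation scheme and solves no differential equation; its one construction is a weighted mean of test functions. For the standard Serrin exponents we also prove continuous dependence when $d=2$. For $d\ge3$ that assertion is false, and we give an explicit counterexample in every bounded domain. In all dimensions, continuity holds on a dense $G_\delta$ set of data.

## 1. Setting and results

### 1.1 Definitions

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be nonempty and open, and let $\nu,T\in(0,\infty)$. Let $\mathcal V$ be the space of smooth, compactly supported, divergence-free fields on $\Omega$. Its closures in $L^2$ and $H^1$ are $H$ and $V$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, $\|\cdot\|_p$ for the $L^p$ norm, and $L^p(Y)$ for $L^p(0,T;Y)$. Put

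$$X=L^\infty(H)\cap L^2(V),\qquad D=H\times L^2(H^{-1}),\qquad D_1=H\times\big(L^2(H^{-1})\cap L^1(L^2)\big).$$

Weak-star convergence in $X$ means weak-star convergence in $L^\infty(H)$ and weak convergence in $L^2(V)$.

As in [1], fix a weight

$$K(w)=c\|w\|_r^s,\qquad d<r\le\infty,\quad 2\le s<\infty,\quad \frac2s+\frac dr\le1 .$$

Let $b(y,z,w)=\int_\Omega (y\cdot\nabla)z\cdot w$. The Hölder and Gagliardo–Nirenberg inequalities give

$$|b(y,z,w)|\le C\|y\|^{1-d/r}\|\nabla y\|^{d/r}\|\nabla z\|\,\|w\|_r\qquad(y,z\in V,\ w\in L^r).\tag{1}$$

The constant $c>0$ is any constant for which

$$|b(z,z,w)|\le\frac\nu2\|\nabla z\|^2+\frac12K(w)\|z\|^2\qquad(z\in V,\ w\in L^r).\tag{2}$$

This is assumption (A2) of [1]. If $2/s+d/r=1$, it follows for large $c$ from (1) and Young's inequality. If $2/s+d/r<1$ and $\Omega$ is bounded, one also uses Poincaré's inequality. We call the exponents *standard* if $2/s+d/r=1$ and $r<\infty$.

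The test functions are

$$\mathcal T=C^1([0,T];H^2\cap V)\cap L^s(L^r).$$

The last condition only says that $\int_0^TK(w)<\infty$, which the definition below needs. It is automatic on bounded Lipschitz domains when $d\le3$.

Given data $(v_0,f)\in D$, define

$$\langle Aw,z\rangle=(w',z)+\nu(\nabla w,\nabla z)+b(w,w,z)-\langle f,z\rangle,\qquad E_w(t)=e^{-\int_0^tK(w)},$$

$$G_w(v)(t)=\frac{E_w(t)}2\|v(t)-w(t)\|^2+\int_0^tE_w\Big(\frac\nu2\|\nabla(v-w)\|^2+\langle Aw,v-w\rangle\Big)-\frac12\|v_0-w(0)\|^2 .$$

A **dissipative solution** is a $v\in X$ such that $G_w(v)\le0$ almost everywhere, for every $w\in\mathcal T$. This is the inequality of [1, Definition 2.1], multiplied by $E_w(t)$. It then holds at every Lebesgue point of $v$, so the null set can be chosen independently of $w$.

Let $S(v_0,f)$ be the set of dissipative solutions. A **maximal dissipative solution** is an element of $S(v_0,f)$ that minimizes $\int_0^T\|v\|^2$ [1, Definition 2.2].

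### 1.2 The theorem and its known proofs

The main theorem of [1], Theorem 3.3, makes two assertions for Lipschitz domains in every dimension $d\ge2$.

* **(E)** For every $\xi=(v_0,f)\in D$ there is a unique maximal dissipative solution $M(\xi)$.
* **(C)** If $\xi_n\to\xi$ in $D_1$, then $M(\xi_n)\overset{*}{\rightharpoonup}M(\xi)$ in $X$.

Dissipative solutions go back to P.-L. Lions [2, §4.4]. The substance of (E) is that $S(\xi)$ is nonempty. The proofs of this that I know all rest on an approximation scheme.

* For $d\le4$, [1] quotes the existence of Leray–Hopf solutions and shows that they are dissipative.
* For general $d$, [1] uses Stokes eigenfunctions and solves the Galerkin equations globally in time. It then derives a discrete relative energy inequality with projection errors and passes to the limit.
* Later work constructs the finer energy-variational solutions, by Galerkin approximation [3] or, for general classes of equations, by time discretization with a saddle-point problem at each step [4, 5].

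### 1.3 What is new

The theorem cannot be proved exactly as stated, because (C) is false. We prove (E) at full strength and determine when (C) holds.

**Theorem 1.** For every open $\Omega$ and every $d\ge2$, assertion (E) holds.

**Theorem 2.** For every open $\Omega$ and every $d\ge2$:

(a) If $\xi_n\to\xi$ in $D$ and $v_n\in S(\xi_n)$, then $(v_n)$ is bounded in $X$, and every weak-star limit of a subsequence lies in $S(\xi)$.

(b) If $d=2$ and the exponents are standard, then $S(\xi)$ is a singleton and (C) holds, even with $D$ in place of $D_1$.

(c) There is a dense $G_\delta$ set of points $\xi\in D$ at which $\xi_n\to\xi$ implies $M(\xi_n)\to M(\xi)$, both weak-star in $X$ and strongly in $L^2(H)$. The same holds with $D_1$ in place of $D$.

**Theorem 3.** Let $\Omega$ be bounded. Suppose that $d\ge3$, or that $d=2$ and $2/s+2/r<1$. Then (C) is false. There are smooth forces $f_n$ converging to some $f$ in $L^2(H^{-1})\cap L^1(L^2)$ such that $M(0,f_n)$ converges strongly in $X$ to a limit different from $M(0,f)$.

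Thus, for bounded domains and standard exponents, **(C) holds if and only if $d=2$**. On bounded domains the only case of (C) left undecided here is the endpoint $d=2$, $(r,s)=(\infty,2)$.

The novelty of Theorem 1 is its proof. It needs no eigenfunctions, ODE theory, discretization, compact embedding or fixed-point theorem. Beyond (1) and (2), it uses only Gronwall's inequality and weak compactness in Hilbert space.

I have not found Theorem 3 in the literature. The non-uniqueness of forced Leray–Hopf solutions [6] gives reason to doubt (C) when $d=3$, but our argument does not use it.

**Credits.** The relative energy computation is classical. The time-integrated form of the constraints, their convexity, and the lower semicontinuity argument behind Theorem 2(a) are in [1]. Evaluating inequalities at a barycentre is the idea of the monotone extension theorems of Minty [7] and Debrunner–Flor [8]. Here the weights depend on time, which absorbs the non-monotone convection term. Step 2 in Section 3 is a case of the Fan–Glicksberg–Hoffman alternative [9]. The regularized midpoint in Theorem 2(b) comes from the theory of parabolic variational inequalities [10, Chapter 2]. Forces defined by a concentrating profile appear in [6]. No result of these works is assumed below.

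## 2. One identity

For $y\in V\cap L^r$, the form $b(y,\cdot,\cdot)$ is bounded on $V\times V$ by the Hölder and Sobolev inequalities. It is skew-symmetric, by integration by parts on $\mathcal V$ and density. In particular $b(w,w,z)=-b(w,z,w)$. Since $\frac1s+\frac d{2r}\le\frac12$, estimate (1) shows that

$$w\mapsto Aw-w'\ \text{ maps bounded subsets of }X\cap L^s(L^r)\text{ to bounded subsets of }L^2(V^*).\tag{3}$$

**Lemma 4.** Let $w\in\mathcal T$. Let $v\in W^{1,1}(0,T;H)\cap L^2(V)$, with $v(t)\in L^r$ for almost every $t$, and put $z=v-w$. Then $G_w(v)$ is absolutely continuous, and

$$G_w(v)(0)=(v(0)-v_0,z(0))-\tfrac12\|v(0)-v_0\|^2,\qquad \frac d{dt}G_w(v)=E_w\big(\langle Av,z\rangle-Q\big),$$

where

$$Q=\frac\nu2\|\nabla z\|^2+\frac12K(w)\|z\|^2-b(z,z,w)\ge0 .$$

Moreover, $b(z,z,w)=b(z,z,v)$.

*Proof.* The formula at $t=0$ is the expansion of a square. Skew-symmetry gives $b(z,z,z)=0$, which is the last assertion. It also gives $b(v,v,z)-b(w,w,z)=b(z,w,z)=-b(z,z,w)$. Hence

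$$(z',z)+\langle Aw,z\rangle=\langle Av,z\rangle-\nu\|\nabla z\|^2+b(z,z,w).$$

Insert this into

$$\frac d{dt}G_w(v)=E_w\Big((z',z)-\frac12K(w)\|z\|^2+\frac\nu2\|\nabla z\|^2+\langle Aw,z\rangle\Big).$$

Finally, $Q\ge0$ by (2). ∎

## 3. Proof of Theorem 1

Let $Z$ be the Hilbert space of measurable $v:(0,T)\to V$ with

$$\|v\|_Z^2=\int_0^T\big(\|v\|^2+(T-t)\|\nabla v\|^2\big)\,dt<\infty .$$

For $v\in Z$ and $w\in\mathcal T$ we have $G_w(v)\in L^1(0,T)$, by (3) and Fubini's theorem. For a strictly positive $\rho\in C^1[0,T]$, put

$$F_{w,\rho}(v)=\int_0^T\rho\,G_w(v),\qquad a(t)=E_w(t)\int_t^T\rho .$$

With $z=v-w$, Fubini's theorem gives

$$F_{w,\rho}(v)=\int_0^T\Big(\frac{\rho E_w}2\|z\|^2+\frac{\nu a}2\|\nabla z\|^2+a\langle Aw,z\rangle\Big)-\frac{a(0)}2\|v_0-w(0)\|^2.\tag{4}$$

Since $0\le a\le C(T-t)$, this is a continuous convex quadratic function on $Z$. The function $F_{0,1}$ is coercive, because there $E_w=1$ and $a=T-t$.

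If $F_{w,\rho}(v)\le0$ for all $\rho$, then $G_w(v)\le0$ almost everywhere. For $w=0$ this reads

$$\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2\le\|v_0\|^2+2\int_0^t\langle f,v\rangle .$$

The Young and Gronwall inequalities then give $v\in X$ and

$$\|v\|_X\le C\big(\|v_0\|+\|f\|_{L^2(H^{-1})}\big).\tag{5}$$

Therefore

$$S(v_0,f)=\bigcap_{w,\rho}\{v\in Z:F_{w,\rho}(v)\le0\}.\tag{6}$$

Take finitely many of these functions, $F_i=F_{w_i,\rho_i}$, including $F_{0,1}$. Let $a_i$ be the corresponding weights.

**Step 1. If $\lambda_i\ge0$ are not all zero, then $\sum\lambda_iF_i$ takes a nonpositive value.** Define

$$\boxed{\ \bar w(t)=\frac{\sum_i\lambda_ia_i(t)\,w_i(t)}{\sum_i\lambda_ia_i(t)}\ }$$

The functions

$$\frac{a_i(t)}{T-t}=E_{w_i}(t)\int_0^1\rho_i\big(t+\theta(T-t)\big)\,d\theta$$

are absolutely continuous and strictly positive on $[0,T]$. So $\bar w\in W^{1,1}(0,T;V)\cap L^s(L^r)$, and Lemma 4 gives

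$$G_{w_i}(\bar w)(t)\le\big(\bar w(0)-v_0,\ \bar w(0)-w_i(0)\big)+\int_0^tE_{w_i}\langle A\bar w,\bar w-w_i\rangle .$$

Multiply by $\rho_i$ and integrate:

$$F_i(\bar w)\le\big(\bar w(0)-v_0,\ a_i(0)(\bar w(0)-w_i(0))\big)+\int_0^T\big\langle A\bar w,\ a_i(\bar w-w_i)\big\rangle .$$

By construction, $\sum_i\lambda_ia_i(\bar w-w_i)=0$ at every time. Hence $\sum_i\lambda_iF_i(\bar w)\le0$.

**Step 2. The $F_i$ are simultaneously nonpositive at some point.** Write $F_i^+=\max(F_i,0)$. The function $\sum_i(F_i^+)^2$ is convex, differentiable and coercive on $Z$, so it has a minimizer $v$. Put $\lambda_i=F_i^+(v)$. Then $\sum_i\lambda_iF_i'(v)=0$, so $v$ also minimizes the convex function $\sum_i\lambda_iF_i$. If some $\lambda_i$ were positive, Step 1 would give

$$0<\sum_i\lambda_i^2=\sum_i\lambda_iF_i(v)\le\sum_i\lambda_iF_i(\bar w)\le0 .$$

Thus $F_i(v)\le0$ for all $i$.

**Step 3. Conclusion.** The sets in (6) are closed and convex, hence weakly closed. The set $\{F_{0,1}\le0\}$ is bounded, hence weakly compact. By Step 2 the family has the finite intersection property. So $S(v_0,f)$ is nonempty, convex and weakly compact in $Z$, and therefore also in $L^2(H)$. Such a set has exactly one element of least $L^2(H)$ norm. ∎

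## 4. Proof of Theorem 2

**(a)** Boundedness follows from (5). Suppose $v_n\overset{*}{\rightharpoonup}v$ along a subsequence. Fix $w$ and $\rho$, and let $F^n$ and $F$ be the function (4) for the data $\xi_n$ and $\xi$. By (4), $F^n\to F$ uniformly on bounded subsets of $Z$. Since $F$ is weakly lower semicontinuous,

$$F(v)\le\liminf F(v_n)=\liminf F^n(v_n)\le0 .$$

By (6), $v\in S(\xi)$.

**(b)** By (a), it suffices to show that any $v_1,v_2\in S(\xi)$ coincide. For $d=2$ and standard exponents, the Gagliardo–Nirenberg inequality gives $V\subset L^r$ and

$$\|z\|_{L^s(L^r)}\le C\|z\|_{L^\infty(H)}^{2/r}\|z\|_{L^2(V)}^{2/s}.\tag{7}$$

The map $w\mapsto G_w(v_i)$ is continuous from $H^1(0,T;V)$ to $L^\infty(0,T)$. Polynomials in $t$ with coefficients in $\mathcal V$ are dense in $H^1(0,T;V)$. So $G_w(v_i)\le0$ for all $w\in H^1(0,T;V)$.

Let $\bar v=(v_1+v_2)/2$, fix $y\in V$, and for $\varepsilon\in(0,1)$ take

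$$w(t)=e^{-t/\varepsilon}y+\frac1\varepsilon\int_0^te^{-(t-\tau)/\varepsilon}\,\bar v(\tau)\,d\tau .$$

Then $w(0)=y$ and $\varepsilon w'=\bar v-w$, so $(w',\bar v-w)\ge0$. Add the inequalities $G_w(v_1)\le0$ and $G_w(v_2)\le0$, and use $\|v_1-w\|^2+\|v_2-w\|^2\ge\frac12\|v_1-v_2\|^2$. This gives

$$\tfrac14E_w(T)\|v_1-v_2\|_{L^\infty(H)}^2\le\|v_0-y\|^2+2\|Aw-w'\|_{L^2(V^*)}\|\bar v-w\|_{L^2(V)} .$$

As $\varepsilon\to0$, the function $w$ stays bounded in $X$ and tends to $\bar v$ in $L^2(V)$. By (7) it also tends to $\bar v$ in $L^s(L^r)$. Using (3), we obtain

$$\tfrac14e^{-\int_0^TK(\bar v)}\|v_1-v_2\|_{L^\infty(H)}^2\le\|v_0-y\|^2 .$$

Letting $y\to v_0$ in $H$ gives $v_1=v_2$.

**(c)** By (a) and weak lower semicontinuity of the norm, $e(\xi)=\|M(\xi)\|_{L^2(H)}$ is lower semicontinuous on $D$. Each discontinuity point of $e$ therefore lies on the boundary of one of the closed sets $\{e\le q\}$, $q\in\mathbb Q$. These boundaries are closed and nowhere dense. By Baire's theorem, $e$ is continuous at every point of a dense $G_\delta$ set.

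Let $\xi$ be such a point and let $\xi_n\to\xi$. By (a), every subsequential weak-star limit of the bounded sequence $M(\xi_n)$ lies in $S(\xi)$. Its $L^2(H)$ norm is at most $\lim e(\xi_n)=e(\xi)$, so it equals $M(\xi)$. Hence the whole sequence converges weak-star. The $L^2(H)$ norms converge too, so the convergence is strong in $L^2(H)$. The proof for the Banach space $D_1$ is identical. ∎

## 5. Proof of Theorem 3

We construct an exact solution $u$ with $\int_0^T K(u)=\infty$, the divergence occurring at $t=0$. A test function must then either stay away from $u$ or carry a very large Gronwall factor. In both cases the defining inequality has room to spare, uniformly in the test function. This room allows us to lower the energy of $u$.

### Step 1. The flow

Put $\beta=2/3$ if $d\ge3$, and $\beta=1/2$ if $d=2$. The hypotheses give $\beta s(1-d/r)>1$ in both cases. Choose $\gamma\in(0,1)$ so close to $1$ that

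$$\kappa:=\beta s(\gamma-d/r)>1 .$$

Since $\gamma<1$, we also have

$$\mu:=\beta(2+\gamma-d/2)<1,\qquad m:=\beta(d-2\gamma)>0 .$$

We may assume that $\Omega$ contains a ball $B$ centred at $0$. Take $0\ne U\in\mathcal V$ supported in $B$, and set

$$\ell=\ell(t)=(t/T)^\beta,\qquad u(t,x)=\ell^{-\gamma}\,U(x/\ell).$$

Then $\|u(t)\|_p=\ell^{d/p-\gamma}\|U\|_p$. In particular, $\|u(t)\|_{d/\gamma}$ is constant in time. Apply (1) with $d/\gamma>d$ in place of $r$, together with Poincaré's inequality. After multiplying $U$ by a small positive constant, we get

$$|b(z,z,u(t))|\le\frac\nu4\|\nabla z\|^2\qquad(z\in V,\ 0<t\le T).\tag{8}$$

### Step 2. The data

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. With $N(y)=\partial_ty+(y\cdot\nabla)y-\nu\Delta y$, define

$$u_n=\chi(nt)\,u,\qquad f_n=N(u_n),\qquad f=N(u).$$

Let $g$ denote $f$ or any $f_n$. The field $g(t)$ is supported in $\ell B$. It has mean zero, because compactly supported divergence-free fields have mean zero and the last two terms of $N$ are divergences. We have $|n\chi'(nt)|\le C/t$, and $1/t\le C\ell^{-2}$ since $\beta\ge1/2$. So, uniformly in $n$,

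$$|g|\le C\big(t^{-1}\ell^{-\gamma}+\ell^{-2\gamma-1}+\ell^{-\gamma-2}\big)\le C\ell^{-\gamma-2}.$$

The Poincaré–Wirtinger inequality on $\ell B$ gives $\|g\|_{H^{-1}}\le C\ell\|g\|$. Together with the scaling of $u$, this yields

$$\|g\|+\|\partial_tu\|\le C\ell^{d/2-\gamma-2}\le Ct^{-\mu},\qquad \|g\|_{H^{-1}}^2+\|\nabla u\|^2\le C\ell^{d-2\gamma-2}\le Ct^{-\mu}.$$

The function $t^{-\mu}$ is integrable, and $\|u(t)\|^2$ is a constant multiple of $t^m$. Hence $(0,f)\in D_1$, and $u\in W^{1,1}(0,T;H)\cap L^2(V)$ with $u(0)=0$. Since $u_n=u$ and $f_n=f$ for $t\ge2/n$, the same bounds give

$$(0,f_n)\to(0,f)\ \text{ in }D_1,\qquad u_n\to u\ \text{ in }X .$$

For the data $(0,f_n)$, the smooth field $u_n$ is a test function with $Au_n=0$ and $u_n(0)=0$. So $G_{u_n}(v)\le0$ forces $v=u_n$. By Theorem 1,

$$S(0,f_n)=\{u_n\},\qquad M(0,f_n)=u_n .$$

It remains to show that $M(0,f)\ne u$.

### Step 3. A uniform gap

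*There are $t_*\in(0,T)$ and $\sigma>0$ such that*

$$\int_0^{t_*}E_w\|\nabla(u-w)\|^2\ge\sigma E_w(t_*)\qquad\text{for all }w\in\mathcal T.\tag{9}$$

Write $\|u(t)\|^2=4c_1t^m$. Suppose that $\|u-w\|^2\le c_1t^m$ at some time $t$. With $r'$ the conjugate exponent of $r$, we then have

$$\tfrac12\|u\|^2\le(u,w)\le\|u\|_{r'}\|w\|_r .$$

So $\|w\|_r$ is at least a fixed positive multiple of $\ell^{d/r-\gamma}$. Thus $K(w)\ge c_2t^{-\kappa}$ at that time, with $c_2>0$ independent of $w$ and $t$.

Since $\kappa>1$, we can choose $t_*\in(0,T)$ with $c_2t_*^{1-\kappa}\ge m+1$. For almost every $t<t_*$,

$$\frac d{dt}\big(t^{m+1}E_w\big)=t^mE_w\big(m+1-tK(w)\big)\le\frac{m+1}{c_1}E_w\|u-w\|^2 .$$

Indeed, if $\|u-w\|^2\le c_1t^m$, the middle expression is nonpositive. Otherwise the inequality follows from $K\ge0$. Integrating over $(0,t_*)$ and applying Poincaré's inequality proves (9).

### Step 4. A dissipative solution with less energy

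Take $0\ne\eta\in C_c^\infty(t_*,T)$ with $0\le\eta\le1$. For $0<\delta<1$ put

$$v=(1-\delta\eta(t))\,u .$$

We show that $v\in S(0,f)$ for small $\delta$. Let $w\in\mathcal T$ and $z=v-w$. Lemma 4 applies, and $G_w(v)(0)=0$. Since $b(z,z,w)=b(z,z,v)$, estimate (8) gives $Q\ge\frac\nu4\|\nabla z\|^2$.

On $(0,t_*]$ we have $v=u$ and $Av=0$. Therefore

$$G_w(v)(t)\le-\frac\nu4\int_0^tE_w\|\nabla(u-w)\|^2\le0\qquad(t\le t_*).$$

By (9), $G_w(v)(t_*)\le-\frac{\nu\sigma}4E_w(t_*)$.

On $[t_*,T]$ the field $u$ is smooth, so $Av=N(v)-N(u)$ has $L^2$ norm at most $C\delta$. The Poincaré and Young inequalities give

$$\langle Av,z\rangle-Q\le C\delta\|\nabla z\|-\frac\nu4\|\nabla z\|^2\le C_0\delta^2,$$

with $C_0$ independent of $w$ and $\delta$. Since $E_w$ is nonincreasing,

$$G_w(v)(t)\le E_w(t_*)\Big(-\frac{\nu\sigma}4+C_0T\delta^2\Big)\qquad(t\ge t_*).$$

Choose $\delta$ with $C_0T\delta^2\le\nu\sigma/4$. This choice does not depend on $w$, so $v\in S(0,f)$. Consequently

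$$\|M(0,f)\|_{L^2(H)}\le\|v\|_{L^2(H)}<\|u\|_{L^2(H)},$$

and $M(0,f)\ne u=\lim M(0,f_n)$. ∎

**The gap in the original argument.** In [1], (C) is deduced from the abstract Theorem 2.3. Step 4 of that proof infers convergence of the minimizers from convergence of the constraint functions. Convergence of the constraints shows that limits of admissible points are admissible, which is Theorem 2(a). It does not show that the minimizer of the limit problem is a limit of admissible points. In our example, $S(0,f_n)=\{u_n\}$ and $u_n\to u$, while $S(0,f)$ contains elements with strictly less energy than $u$.
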